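# Spectrum of chiral-odd twist-three operators in QCD at a finite number of colours.

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the one-loop anomalous dimensions of chiral-odd twist-3 quark-gluon operators without expanding in $1/N_c$. Measured from the twist-2 anomalous dimension, the non-integrable part of the Hamiltonian is shown to be a positive operator. This gives a sharp, $N_c$-independent threshold for all levels but two, and a gap above these two for every conformal spin $J\ge2$ and every $N_c\ge2$. At the top of the spectrum we prove that a gap opens for every finite $N_c$. We also extend the known multicolour formula for the fine structure to any bounded value of $J/N_c^2$, and obtain the limiting density of levels.

## 1. Introduction.

The twist-three distributions $e(x)$ and $h_L(x)$ probe correlations of quarks and gluons inside a hadron [1]. To compare them at different scales one has to diagonalize, for each conformal spin $J$, a three-particle Hamiltonian with levels ${\cal E}_0\le\dots\le{\cal E}_J$. At $N_c=\infty$ two levels are known in closed form [2], and the problem is integrable [3]. Belitsky [4] used the conserved charge to obtain the highest levels,
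$$
{\cal E}_{J-n}\simeq\frac{N_c}{2}\Big\{4\ln J+4\gamma_E-2\ln2-\frac32+\frac{12-\sqrt2\,(2n+1)}{J}\Big\},\tag{1}
$$
and observed numerically that the highest one splits off at finite $N_c$. The multicolour analysis was carried further in Refs. [5,6]. In particular, Derkachov, Korchemsky and Manashov [6] found by asymptotic methods a gap $0.227\,N_c/2$ above the two exact levels as $J\to\infty$.

Much less is known at finite $N_c$. Braun, Korchemsky and Manashov [7] computed the first $1/N_c^2$ correction to the two lowest levels and tested it numerically. They also found an isolated highest level in the flavour-singlet chiral-even sector [8]. The related heavy-light problem has been treated to the same first order [9], and a gap caused by broken integrability is known for baryons [10].

In this paper $N_c$ is kept finite. For the bottom of the spectrum we derive the bounds (25) and (27), valid for all spins, an error bound (28) for the approximation of Ref. [7], and the exact threshold (29). For the top we derive Eqs. (33) and (38), which replace Eq. (1). The level density is given by Eq. (39).

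## 2. Twist-three operators and their Hamiltonian.

Label the two quark fields by 1 and 3, and the gluon by 2. On the conformal primaries with $J$ derivatives, each of the two-particle quantum numbers $j_{12}$, $j_{23}$ and $k\equiv j_{13}$ is a hermitian operator with spectrum $0,1,\dots,J$. Let $\epsilon=1/N_c^2$ and $S_n=\psi(n+1)+\gamma_E$. The Hamiltonian [4,7] is ${\cal H}_{\rm QCD}=\frac{N_c}{2}H$, where
$$
H=H_0-2\epsilon\Big[v(j_{12})+v(j_{23})+S_{k+1}-\frac34\Big],\qquad H_0=h(j_{12})+h(j_{23})-\frac32,\tag{2}
$$
$$
h(j)=S_j+S_{j+3},\qquad v(j)=\frac{(-1)^j}{(j+1)(j+2)(j+3)}.\tag{3}
$$
It conserves the parity $(-1)^k$. Throughout, $J\ge2$ and $0\le\epsilon\le1/4$. The letter $C$ denotes constants independent of $J$ and $N_c$.

In this normalization the twist-2 transversity operator of Lorentz spin $J+3$ has energy $C_F\Gamma_J$, with $\Gamma_J=2S_{J+3}-\frac32$. We write $H=(1-\epsilon)\Gamma_J+D$, where
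$$
D=D_0+\epsilon V,\qquad D_0=H_0-\Gamma_J,\qquad V=2(S_{J+3}-S_{k+1})-2v(j_{12})-2v(j_{23}).\tag{4}
$$
In terms of the eigenvalues $\delta_0\le\dots\le\delta_J$ of $D$,
$$
{\cal E}_i=C_F\Gamma_J+\frac{N_c}{2}\,\delta_i .\tag{5}
$$

We use the following known facts. The operator $D_0$ has two eigenvectors $\Psi^\pm$ with eigenvalues [2]
$$
\delta^+=1-\frac{3}{J+3},\qquad\delta^-=1+\frac1{J+3}.\tag{6}
$$
In $\Psi^+$ only even values of $J-k$ occur, and in $\Psi^-$ only odd ones. By Eqs. (30) and (31) of Ref. [7], the probabilities of $k$ and of $j_{12}=j$ in these states are
$$
P_k\propto\nu_kR_k^{\pm1},\qquad Q_j\propto\frac{(J+j+5)(J-j+1)\,[J+3\pm(j+1)(j+3)]^2}{(j+1)(j+2)(j+3)},\tag{7}
$$
where
$$
\nu_k=(2k+3)(k+1)(k+2),\qquad R_k=\Big(1+\frac1{J-k+1}\Big)\Big(1+\frac1{J+k+4}\Big).
$$
Eq. (32) of the same paper states that $\langle V\rangle_\pm\to\pi^2/3-3$ as $J\to\infty$.

We also need an elementary estimate. With $X=(j+2)^2$,
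$$
-\frac CX\le h(j)-2\epsilon v(j)-2\gamma_E-\ln X\le0 .\tag{8}
$$
The upper bound holds because $\psi(y)<\ln y-1/(2y)$ gives $h-2\gamma_E<\ln X-3/(2X)$, while $2|v|\le4/(3X)$. The lower bound follows from the asymptotic expansion of $\psi$.

## 3. $\theta$-space and the multicolour gap.

We first bound the remaining $J-1$ levels of $D_0$. A field of conformal spin $s$ is represented on polynomials in $\theta$ by the generators $\partial_\theta$, $\theta\partial_\theta+s$ and $\theta^2\partial_\theta+2s\theta$. Our spins are $(1,\frac32,1)$. The primaries are the homogeneous polynomials of degree $J$ in the differences $\theta_{12}$ and $\theta_{23}$.

For spins $(s_1,s_2)$ the standard invariant kernel (see e.g. [11]) is
$$
\mathfrak h^{(s_1,s_2)}\chi=\int_0^1\frac{d\alpha}{\alpha}\Big[2\chi-\bar\alpha^{2s_1-1}\chi(\bar\alpha\theta_1+\alpha\theta_2,\theta_2)-\bar\alpha^{2s_2-1}\chi(\theta_1,\bar\alpha\theta_2+\alpha\theta_1)\Big],\tag{9}
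$$
where $\bar\alpha=1-\alpha$. Its eigenvalue on $\theta_{12}^j$ is $S_{j+2s_1-1}+S_{j+2s_2-1}$, which equals $h(j)$ for spins $(2,\frac12)$.

Multiplication by $\theta_{12}^2$ intertwines the spins $(2,\frac12)$ with $(1,-\frac12)$, and $\partial_2^2$ intertwines $-\frac12$ with $\frac32$. The product of these maps preserves $j$. Hence
$$
h(j_{12})\,\partial_2^2\,\theta_{12}^2=\partial_2^2\,\theta_{12}^2\,\mathfrak h_{12}^{(2,1/2)},\tag{10}
$$
and likewise for the pair 23.

Now take a primary $\chi$ of degree $J-2$, put $F=\theta_{12}^2\theta_{23}^2\chi$, and act with $H_0$ on $\partial_2^2F$ by means of (10). The terms which move the quarks multiply a monomial $\chi=\theta_{12}^a\theta_{23}^b$ by $S_{a+3}+S_{b+3}$. For the terms which move the gluon, set $\theta_{13}=1$ and $t=\theta_{12}$. Apart from the subtraction at $s=t$, they act on $F(s)$ with the kernel
$$
-\frac{1}{|t-s|}\,\frac{t^2}{s^2}\quad(s<t),\qquad-\frac1{|t-s|}\,\frac{\bar t^2}{\bar s^2}\quad(s>t).
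$$
The gluon terms of a spin-$\frac32$ kernel (9), applied to $\chi$, give the same expression with the two ratios interchanged. The difference of the two results is
$$
-\int_0^1ds\,\frac{F(s)}{t-s}\Big(\frac{t^2}{s^2}-\frac{\bar t^2}{\bar s^2}\Big).\tag{11}
$$
This is linear in $t$, so $\partial_2^2$ annihilates it. Thus, with $I=\partial_2^2\theta_{12}^2\theta_{23}^2$,
$$
\Big(H_0+\frac32\Big)I=I\tilde H,\qquad\tilde H=\mathfrak h_{12}^{(2,3/2)}+\mathfrak h_{23}^{(3/2,2)}.\tag{12}
$$
The map $I$ is injective, so $\tilde H$ supplies $J-1$ levels of $H_0+\frac32$.

On the monomials $m_a=t^a\bar t^{\,b}$, with $a+b=J-2$, we have
$$
\tilde Hm_a=(S_{a+3}+S_{b+3})m_a+Gm_a,\qquad G\chi=\int_0^1\frac{d\alpha}\alpha\big[2\chi(t)-\bar\alpha^2\chi(\bar\alpha t)-\bar\alpha^2\chi(t+\alpha\bar t)\big].\tag{13}
$$
The two substitutions in $G$ are $(t,\bar t)\to(\bar\alpha t,\bar t+\alpha t)$ and its mirror image. Therefore all off-diagonal elements of $\tilde H$ in this basis are non-positive.

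Introduce the functional $\ell(\chi)=\int_0^1dt\,\sqrt{t\bar t}\,\chi(t)$. To compute $\ell(G\chi)$, cut the $\alpha$-integral off at $\alpha>\zeta$. In the term with $\chi(\bar\alpha t)$ pass to the variables $s=\bar\alpha t$ and $\rho=\bar ts/(t\bar s)$. This term becomes
$$
-\int_0^1ds\,\sqrt{s\bar s}\,\chi(s)\int_0^{1-\zeta/\bar s}\frac{\sqrt\rho\,d\rho}{1-\rho}.
$$
The inner integral is $\ln(\bar s/\zeta)-\psi(\frac32)-\gamma_E+o(1)$. Adding the mirror term and the subtraction, and using $2\psi(\frac32)+2\gamma_E=4-4\ln2$, we get
$$
\ell(G\chi)=\ell\big([4-4\ln2-\ln t\bar t\,]\chi\big).\tag{14}
$$
The beta integral then gives
$$
\frac{\ell(\tilde Hm_a)}{\ell(m_a)}=2S_J+4-4\ln2+\varphi(a)+\varphi(b),\qquad\varphi(a)=\psi(a+4)-\psi(a+\tfrac32).\tag{15}
$$
By Gershgorin's theorem with the positive weights $\ell(m_a)$, no eigenvalue of $\tilde H$ lies below the minimum of (15). Since $\varphi$ is convex and $\psi(y+\frac12)-\psi(y)>1/(2y)$,
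$$
\varphi(a)+\varphi(b)\ge2\varphi\Big(\frac J2-1\Big)>\frac4{J+1}+\frac4{J+3}+\frac2{J+5}\ge\frac43\eta_J+\frac1{J+3},
$$
where $\eta_J=2(S_{J+3}-S_J)$. Hence $J-1$ levels of $D_0$ exceed
$$
T_J=4-4\ln2+\frac{\eta_J}{3}+\frac1{J+3}.\tag{16}
$$
The levels (6) lie below $T_J$, so they are the other two.

## 4. Three-point bases.

Put $X_{12}=(j_{12}+2)^2$, $X_{23}=(j_{23}+2)^2$, $\lambda=(k+1)(k+2)$ and $Y=(J+3)^2$. The sum rule for the Casimir operators reads
$$
X_{12}+X_{23}=Y+1-\lambda .\tag{17}
$$
In the eigenbasis of one two-particle Casimir operator, the other two are tridiagonal. Their elements for general spins are given in Section 6 of Ref. [4]. In the $k$-basis they specialize to
$$
X_{12},\,X_{23}=\frac Y2(1-\sigma\pm\tau),\qquad\sigma=\frac{\lambda-1}{Y}.\tag{18}
$$
The symmetric matrix $\tau$ has zero diagonal, and
$$
\tau_k\equiv\tau_{k,k+1}=b_k\sqrt{\Big(1-\frac{(k+1)^2}Y\Big)\Big(1-\frac{(k+3)^2}Y\Big)},\qquad b_k^2=\frac{(k+1)(k+3)}{(2k+3)(2k+5)}.
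$$

We need the diagonal elements of two inverse matrices. Suppose a tridiagonal matrix has $A_{nn}=(c_n+c_{n-1})/\pi_n$ and $|A_{n,n+1}|=c_n/\sqrt{\pi_n\pi_{n+1}}$, with $c_{-1}=0$. Set $f_n=\pm\sqrt{\pi_n}\,u_n$, with suitable signs, and $u_{J+1}=0$. Then
$$
\langle f|A|f\rangle=\sum_{n=0}^Jc_n(u_n-u_{n+1})^2,\qquad(A^{-1})_{nn}=\max_f\frac{f_n^2}{\langle f|A|f\rangle}=\pi_n\sum_{i=n}^J\frac1{c_i},\tag{19}
$$
where the last step is the Cauchy–Schwarz inequality.

The operator $X_{23}-1$ in the $j_{12}$-basis has this form, with
$$
\pi_j=\frac{(j+1)(j+2)^3(j+3)}{Y-(j+2)^2},\qquad c_j=\frac{(j+1)(j+2)^2(j+3)^2(j+4)}{2(2j+5)}.\tag{20}
$$
So do $X_{12}$ and $X_{23}$ in the $k$-basis, with
$$
\pi_k=\frac{\nu_k}{[Y-(k+1)^2][Y-(k+2)^2]},\qquad c_k=\frac{(k+1)(k+2)(k+3)}{2[Y-(k+2)^2]}.\tag{21}
$$
In the first case $1/c_j=d_j-d_{j+1}$, where $d_j=[(j+1)(j+2)^2(j+3)]^{-1}$. In the second case the sum telescopes after $Y-(i+2)^2$ is bounded by $Y-(k+2)^2$. We obtain
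$$
\big[(X_{23}-1)^{-1}\big]_{jj}=\frac{(j+2)\,[Y+(j+1)(j+3)]}{Y(Y-1)},\qquad\big[X_{12}^{-1}\big]_{kk}=\big[X_{23}^{-1}\big]_{kk}\le\frac{2k+3}{Y-(k+1)^2}.\tag{22}
$$

## 5. Positivity of the non-integrable interaction.

Let $v_+$ be the positive part of $v$, which is supported on even $j$. Let $J'$ be the largest even integer not exceeding $J$. By (22),
$$
{\rm Tr}\,\big[2v_+(j_{12})(X_{23}-1)^{-1}\big]=\frac1{Y(Y-1)}\sum_{j\ {\rm even}}\Big[\frac{2Y}{(j+1)(j+3)}+2\Big]=\frac{Y-\frac{Y}{J'+3}+J'+2}{Y(Y-1)}\le\frac1Y .
$$
The norm of the non-negative operator $(X_{23}-1)^{-1/2}\,2v_+\,(X_{23}-1)^{-1/2}$ is at most its trace. Therefore
$$
2v(j_{12})\le\frac{X_{23}-1}{Y},\qquad2v(j_{23})\le\frac{X_{12}-1}{Y},\tag{23}
$$
the second inequality following by symmetry. By (17), the sum of the right-hand sides is diagonal in $k$. Thus
$$
V\ge2(S_{J+3}-S_{k+1})-1+\frac{\lambda+1}{Y}.
$$
When $k$ increases by one, this expression changes by $2(k+2)/Y-2/(k+2)$, which is non-positive for $k\le J+1$. It is therefore bounded below by its value at $k=J+2$, and
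$$
V\ge\frac{J+4}{(J+3)^2}>0.\tag{24}
$$
Consequently every $\delta_i$ increases strictly with $1/N_c^2$. Together with (16) this gives, for all $J$ and $N_c$,
$$
\boxed{\ \delta_i>T_J>4-4\ln2,\qquad i\ge2 .\ }\tag{25}
$$
The same comparison holds within each parity sector, so in each sector all levels but the lowest exceed $T_J$.

## 6. Bottom of the spectrum.

Let $\delta^\pm(\epsilon)$ be the lowest level of $D$ in the sector of $\Psi^\pm$. By (24) and the variational principle,
$$
\delta^\pm\le\delta^\pm(\epsilon)\le\delta^\pm+\epsilon\langle V\rangle_\pm .
$$
To bound $\langle V\rangle_\pm$, let $L\in\{J,J-1\}$ be the largest $k$ in the sector, and put $W_k=2(S_{L+1}-S_{k+1})$. Then $\langle V\rangle_\pm\le\eta_J+\langle W\rangle_\pm-4\langle v(j_{12})\rangle_\pm$.

The partial sums of $\nu_k$ over one parity are $Z_k=\frac14(k+1)(k+2)(k+3)(k+4)$. Summation by parts gives
$$
\sum_k\nu_kW_k=\sum_{k\le L-2}Z_k(W_k-W_{k+2})=\frac12\sum_{k\le L-2}(k+1)(k+4)(2k+5)\le\frac12\sum_{k\le L-2}\nu_{k+2}\le\frac{Z_L}2 .
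$$
Since $R_k$ increases with $k$ and $W_k$ decreases, $\langle W\rangle_+\le\frac12$. For $\Psi^-$ we have $R_{J-1}/R_k\le\frac32$, and so $\langle W\rangle_-\le\frac34$.

Eq. (7) also gives $Q_1<Q_0$ for both states. The terms $j=0,1$ thus contribute positively to $\langle v\rangle_\pm$, and $\langle v\rangle_\pm\ge v(3)=-\frac1{120}$. Altogether,
$$
\langle V\rangle_\pm<\eta_J+\frac45 .\tag{26}
$$
Comparing with (16), we see that the two levels $\delta^\pm(\epsilon)$ are the lowest ones, and that
$$
\boxed{\ \delta_2-\delta_1>3-4\ln2-\frac4{5N_c^2}\qquad\text{for all }J\ge2,\ N_c\ge2 .\ }\tag{27}
$$
The right-hand side exceeds $0.027$ for $N_c=2$ and $0.138$ for $N_c=3$.

These estimates also control perturbation theory. We have $P_k\le2\nu_k/Z_L\le C(k+1)^3/(L+1)^4$ and $W_k\le2\ln\frac{L+1}{k+1}$, so $\langle V^2\rangle_\pm\le C$. Temple's inequality [12] bounds the error of a variational energy by the variance divided by the distance from that energy to the next level. Here the distance exceeds $0.027$. Hence, uniformly in the spin,
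$$
0\le\delta^\pm+\frac{\langle V\rangle_\pm}{N_c^2}-\delta^\pm(\epsilon)\le\frac{C}{N_c^4}.\tag{28}
$$

It remains to show that the constant in (25) is sharp. Keep $m=J-k$ fixed as $J\to\infty$. By (18), $X_{12}/J$ and $X_{23}/J$ tend entrywise to $\Lambda_\pm/2$. The matrices $\Lambda_\pm$ have diagonal elements $2m+3$ and off-diagonal elements $\pm\sqrt{(m+1)(m+3)}$. On vectors with bounded $m$, Eq. (8) gives
$$
D\le\ln(X_{12}/J)+\ln(X_{23}/J)+2\gamma_E+o(1),
$$
in which $N_c$ no longer appears.

Identify the state $m$ with the normalized function $r^{5/2}e^{-r^2/2}L_m^{(2)}(r^2)$ on $r>0$. Then $\Lambda_-=r^2$ and $\Lambda_+=\Pi r^2\Pi$, where $\Pi=(-1)^m$ is the Hankel transform of order two:
$$
\Pi\,r^{-1/2+2ip}=2^{2ip}\,\frac{\Gamma(\frac32+ip)}{\Gamma(\frac32-ip)}\,r^{-1/2-2ip}.
$$
Differentiation in $p$ shows that $\ln(\Lambda_+/2)+\ln(\Lambda_-/2)$ acts in Mellin space as $2\,{\rm Re}\,\psi(\frac32+ip)$. This is the dispersion law familiar from $N_c=\infty$ [6,9].

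Given $i$ and $\zeta>0$, choose an $(i+1)$-dimensional space of smooth functions with compact support in $r>0$. Take them so broad in $\ln r$ that this operator is below $2\psi(\frac32)+\zeta$ on the space. The strict inequality survives the replacement of $\Lambda_\pm/2$ by $\Lambda_\pm/2+\rho$ with small $\rho>0$. It also survives a truncation of the Laguerre series at high order, because $\Lambda_\pm\le4m+6$ and $\sum m|f_m|^2<\infty$.

On the truncated vectors all moments of $X/J$ converge to those of $\Lambda_\pm/2$. These moments determine the limiting spectral measures, so the matrix elements of $\ln(X/J+\rho)$ converge as well. The min–max principle gives $\limsup\delta_i\le4-4\ln2+\zeta$. With (25),
$$
\boxed{\ \lim_{J\to\infty}\delta_i=4-4\ln2\qquad\text{for each fixed }i\ge2\text{ and every }N_c .\ }\tag{29}
$$
At large spin the gap $\delta_2-\delta_1$ therefore lies between $3-4\ln2-(\pi^2/3-3)/N_c^2$ and $3-4\ln2$, up to $o(1)$. For $N_c=3$ it lies between $0.195$ and $0.228$.

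## 7. Top of the spectrum.

Define $K_J$ by
$$
H=4\ln(J+3)+4\gamma_E-2\ln2-\frac32(1-\epsilon)-K_J .\tag{30}
$$
By (8) and (18),
$$
K_J=-\ln(1-a_+)-\ln(1-a_-)+2\epsilon S_{k+1}+{\cal R},\qquad a_\pm=\sigma\pm\tau,\tag{31}
$$
with $\|a_\pm\|<1$ and $0\le{\cal R}\le C(X_{12}^{-1}+X_{23}^{-1})$. Since $-\ln(1-a)\ge a$ and $\sigma>0$, we have $K_J\ge2\epsilon S_{k+1}$.

Fix $\epsilon>0$. Identify the state $k$ with the normalized Gegenbauer polynomial $C_k^{3/2}(\xi)$ for the weight $1-\xi^2$ on $[-1,1]$. Then $\tau$ converges strongly to multiplication by $\xi$, and the formal limit of $K_J$ is
$$
K=-\ln(1-\xi^2)+\frac2{N_c^2}S_{k+1}.\tag{32}
$$
Since $S_{k+1}\to\infty$, this operator has discrete spectrum $\kappa_0\le\kappa_1\le\dots$. By the min–max principle, the following three facts imply that each eigenvalue of $K_J$ converges to the corresponding $\kappa_n$.

(i) Unit vectors $f_J$ with bounded $\langle f_J|K_J|f_J\rangle$ have a convergent subsequence, because $K_J\ge2\epsilon S_{k+1}$. Cutting off $-\ln(1-a)$ from above gives a continuous function, whose values on $a_\pm$ converge strongly. Removing the cutoff shows that the limit vector obeys $\langle f|K|f\rangle\le\liminf\langle f_J|K_J|f_J\rangle$.

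(ii) On fixed polynomials the matrix elements of $K_J$ converge to those of $K$. Indeed, (22) bounds the expectations of $Y/X_{12}$ and $Y/X_{23}$. This makes the logarithms uniformly integrable and sends the expectation of ${\cal R}$ to zero.

(iii) Polynomials are dense in the form domain of $K$. By (22) and Fatou's lemma, $[(1\pm\xi)^{-1}]_{kk}\le k+\frac32$. The trace argument of Section 5 then gives $(1\pm\xi)^{-1}\le C(k+1)^3$. The logarithm is operator monotone, so $-\ln(1-\xi^2)\le CS_{k+1}$. The form domain is therefore that of $S_{k+1}$.

We conclude that, for fixed $n$ and $N_c$,
$$
\boxed{\ {\cal E}_{J-n}=\frac{N_c}2\Big\{4\ln J+4\gamma_E-2\ln2-\frac32+\frac3{2N_c^2}-\kappa_n+o(1)\Big\}.\ }\tag{33}
$$

The twist-2 transversity kernel has the quadratic form
$$
2\langle f|S_{k+1}-1|f\rangle=\int_{\xi'<\xi}d\xi\,d\xi'\,(1+\xi')(1-\xi)\,\frac{[f(\xi)-f(\xi')]^2}{\xi-\xi'}.
$$
If $f$ changes sign, replacing it by $|f|$ strictly lowers this form and leaves the potential energy unchanged. So no real ground state of $K$ changes sign, and the ground state is simple. Hence $\kappa_1>\kappa_0$: the highest level is separated by a non-zero gap for every finite $N_c$, as observed numerically in Ref. [4].

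For $N_c=3$ the gap can be bounded explicitly. The trial function $(1-\xi^2)^2$ has probabilities $\frac{297}{350},\frac{11}{75},\frac1{210}$ for $k=0,2,4$. Thus
$$
\kappa_0\le\psi(\tfrac{13}2)-\psi(6)+\frac29\Big(\frac{297}{350}+\frac{11}{75}S_3+\frac1{210}S_5\Big)<0.338 .
$$
For lower bounds use $-\ln(1-\xi^2)\ge\xi^2$, and keep only the terms $k\le3$ in $\|\xi f\|^2=\sum_k(b_{k-1}f_{k-1}+b_kf_{k+1})^2$. The states $k\ge5$ then decouple, with energies at least $\frac29S_6>0.54$. The odd and even blocks that remain are
$$
\begin{pmatrix}\frac{16}{21}&\sqrt{\frac8{147}}\\[2pt]\sqrt{\frac8{147}}&\frac{265}{378}\end{pmatrix},\qquad
\begin{pmatrix}\frac{19}{45}&\sqrt{\frac8{175}}&0\\[2pt]\sqrt{\frac8{175}}&\frac{118}{135}&\sqrt{\frac{40}{693}}\\[2pt]0&\sqrt{\frac{40}{693}}&\frac{2227}{2970}\end{pmatrix}.
$$
Their lowest eigenvalues exceed $0.496$ and $0.31$, respectively. The second eigenvalue of the even block exceeds $0.56$, by interlacing with its lower $2\times2$ corner. Therefore
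$$
0.31<\kappa_0<0.338,\qquad\kappa_1-\kappa_0>0.15\qquad(N_c=3).\tag{34}
$$

## 8. Fine structure at $J\sim N_c^2$.

The spacing in (1) is of order $1/J$, whereas the gap in (33) stays finite. To describe the crossover, let $J\to\infty$ with $g=J/N_c^2$ bounded. By passing to subsequences we may assume that $g$ converges.

Apply the inequality $-\ln(1-a)\ge a+a^2/2+a^3/3$ to $a_+$ and $a_-$. The sum of the two right-hand sides is
$$
2\sigma+\sigma^2+\tau^2+\tfrac23(\sigma^3+\tau\sigma\tau+\sigma\tau^2+\tau^2\sigma).
$$
Only the last two terms can be negative. Their sum has expectation at least $-2\|[\tau,\sigma]f\|\,\|\tau f\|$, and $\|[\tau,\sigma]\|\le C/J$. Hence
$$
K_J-2\epsilon S_{k+1}\ge2\sigma+(1-CJ^{-1/2})\,\tau^2-CJ^{-3/2}.\tag{35}
$$
In the other direction, use Taylor's formula for $|a|\le\frac12$ and the bound $1-a\ge8/Y$ elsewhere. This gives
$$
K_J-2\epsilon S_{k+1}\le2\sigma+\sigma^2+\tau^2+C\ln J\,\big(|a_+|^3+|a_-|^3\big)+C/Y .\tag{36}
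$$

Within a parity sector write $f_k=(-1)^{\lfloor k/2\rfloor}\omega_ku_k$, where the positive $\omega_k$ satisfy $\tau_k\omega_k=\tau_{k+1}\omega_{k+2}$. Then
$$
(\tau f)_{k+1}=\pm\tau_k\omega_k(u_{k+2}-u_k).
$$
In the odd sector there is also the component $(\tau f)_0=\tau_0\omega_1u_1$. For $1\le k\le J/2$ we have $\omega_{k+2}/\omega_k=1+O(k^{-3})+O(k/J^2)$. So $\omega_k$ is bounded above and below in this range, and can be normalized to $\omega_k=1+O(k^{-2})+O(k^2/J^2)$.

Put $y_k=(k+1)/\sqrt J$ and $u_k=(2/\sqrt J)^{1/2}\Phi(y_k)$, and interpolate $\Phi$ linearly. By (35) and (36), the quadratic form of $J[K_J-\epsilon(\ln J+2\gamma_E)]$ is a discretization of
$$
\int_0^\infty dy\,\big[\Phi'^2+(2y^2+2g\ln y)\Phi^2\big].
$$
We check convergence of its eigenvalues from both sides.

For the lower bound, take normalized vectors on which the form is bounded. The logarithm is integrable at $y=0$. Its negative part is therefore bounded by an arbitrarily small multiple of $\sup_{y\le1}\Phi^2$, plus a multiple of the norm, and can be absorbed in the derivative term. By (35), $\Phi$ is then locally bounded in $H^1$, and the term $2J\sigma$ prevents any norm from escaping to large $y$. A subsequence thus converges locally uniformly and weakly in $H^1_{\rm loc}$, with no loss of norm. The integral above, evaluated on the limit, is at most the lower limit of the forms. In the odd sector the component $(\tau f)_0$ contributes a multiple of $\sqrt J\,\Phi(y_1)^2$, which forces $\Phi(0)=0$.

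For the upper bound, take smooth $\Phi$ of compact support. Let it be constant near $0$ in the even sector and vanish near $0$ in the odd one. Such functions are dense in the respective form domains. For them $\|a_\pm f\|=O(J^{-1/2})$ and $\|a_\pm^2f\|=O(J^{-1})$. The cubic terms in (36) thus contribute only $O(J^{-3/2}\ln J)$, and the forms converge.

The two sectors correspond to even and odd functions on the whole line. Let $e_0(g)<e_1(g)<\dots$ be the eigenvalues of
$$
-\frac{d^2}{dy^2}+2y^2+2g\ln|y| .\tag{37}
$$
They are simple because the potential is locally integrable. The min–max principle and Eq. (30) now give, for fixed $n$ and bounded $g=J/N_c^2$,
$$
\boxed{\ {\cal E}_{J-n}=\frac{N_c}2\Big\{4\ln J+4\gamma_E-2\ln2-\frac32+\frac{12-e_n(g)-g\,(\ln J+2\gamma_E-\frac32)}{J}+o\Big(\frac1J\Big)\Big\}.\ }\tag{38}
$$
Since $e_n(0)=\sqrt2\,(2n+1)$, Eq. (1) is the case $g=0$. The parameter which controls the multicolour approximation to the fine structure is thus $J/N_c^2$, not $1/N_c^2$.

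## 9. Density of levels.

The bulk of the spectrum is semiclassical, as in other three-body problems at large spin [13]. At $k=zJ$ the matrices $X_{12}/Y$ and $X_{23}/Y$ have slowly varying entries. By (18), their symbols are $(1-z^2)(1\pm\cos\vartheta)/2$. The normalized trace of any product of these matrices and $k/J$ converges to the average of the product of the symbols, with $z\in[0,1]$ and $\vartheta$ uniform. The two symbols and $z^2$ are then distributed as $n_1^2$, $n_2^2$ and $n_3^2$, for a unit vector $\mathbf n$ uniform on the sphere.

Now cut off the three pair interactions at $j_{12},j_{23},k<\zeta J$. This changes $H$ by an operator of rank $O(\zeta J)$, and so changes the normalized counting function by $O(\zeta)$. By (8), the interactions that remain are logarithms up to $o(1)$, and these can be approximated uniformly by polynomials. Let $J\to\infty$ and then $\zeta\to0$. The eigenvalues of $H-(4-2\epsilon)(\ln J+\gamma_E)+\frac32(1-\epsilon)$ become distributed as
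$$
\ln(n_1^2n_2^2)-\frac1{N_c^2}\ln n_3^2 .\tag{39}
$$
At $N_c=\infty$ this distribution ends at $-2\ln2$. For finite $N_c$ it has an unbounded upper tail.

## 10. Outlook and conclusions.

The two edges of the spectrum respond differently to the $1/N_c^2$ interaction. At the bottom the multicolour picture survives for all spins. Two levels stay isolated, first-order perturbation theory describes them with a uniform error, and the threshold $4-4\ln2$ receives no correction at any order. At the top the multicolour fine structure requires $J\ll N_c^2$. It is deformed according to (38) when $J\sim N_c^2$, and turns into the discrete spectrum (33) at fixed $N_c$.

All these results concern the one-loop chiral-odd Hamiltonian. We have bounds, but no closed forms, for the two lowest levels and for $\kappa_0$. We also have not shown that the full $1/N_c^2$ series converges uniformly in $J$. An extension to the structure function $g_2$ would need an analogue of the inequality (23) for an exchange term that falls off only as $1/j$.
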